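\documentclass{amsart}
\usepackage{amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\BDN}{\textup{BD-}\N}
\newcommand{\RPT}{\mathbf{RPT}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\AR}{\mathbf{AR}}
\newcommand{\LOC}{\mathbf{LOC}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\zcl}{\operatorname{zcl}}

\begin{document}
\title[The weakest non-constructive boundedness principle]{The Riemann Permutation Theorem is the weakest non-constructive boundedness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishihara's principle BD-$\N$, and the statement that partially Cauchy sequences are Cauchy, both pass from the sequential form of a boundedness condition to its uniform form. We consider all statements of this kind with a $\Pi^0_3$ conclusion, over intuitionistic $\omega$-logic with countable choice. We prove that each of them either is provable or implies the Riemann Permutation Theorem, and that it is provable exactly when it holds in the extensional realizability model of continuous functionals. To each fragment of BD-$\N$ we attach a topological space, and we show that the fragment follows from the Riemann Permutation Theorem if and only if the space is metrizable. If the space is a group, the fragment is provable, equivalent to the Riemann Permutation Theorem, or equivalent to BD-$\N$.
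\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discussion}
Some theorems of analysis hold in classical, intuitionistic and recursive mathematics, and yet have no constructive proof. The standard example is due to Ishihara \cite{Ishihara}. A sequence $\{a_m\}_{m\in\N}$ of natural numbers is \emph{pseudobounded} if
$$\forall g\,\exists N\,\forall n\geq N\,(a_{g(n)}<n),$$
and $\BDN$ states that pseudobounded sequences are bounded. It is the principle needed in order to go from sequential continuity to continuity, or from uniform sequential continuity to uniform continuity \cite{Ishihara,BISV}.

Two of its consequences are the Riemann Permutation Theorem $\RPT$ \cite{BB,BBDS} and Richman's principle $\PC$, that partially Cauchy sequences are Cauchy. Lubarsky and Diener \cite{LD} showed that both are unprovable and strictly weaker than $\BDN$, and they speculated that an intricate world of such principles exists. Lietz and Streicher \cite{LS} refuted $\BDN$ in extensional realizability models. Normann \cite{Normann} showed that even $\RPT$ and $\PC$ fail in the extensional model over Kleene's $K_2$, because a certain space of Cauchy sequences is not zero-dimensional. He cautioned that a single model gives limited information about the relative strength of such theorems.

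All these results concern individual statements. Here we treat a whole syntactic class. Many properties of a function $x:\N\to\N$ that occur in analysis have the form
\begin{equation}\label{form}
\forall k\,\exists N\,\forall n\geq N\,\forall m\;R(\bar x(m),k,n)
\end{equation}
with $R$ decidable. Convergence, summability and uniform continuity are examples. Such a property says that countably many sequences computed from $x$ are bounded, and its sequential form says that they are pseudobounded. A \emph{boundedness principle} derives one property of the form \eqref{form} from the sequential form of another. If the two properties coincide, we call it a \emph{fragment of $\BDN$}. We will see that Normann's model decides provability for the whole class, and that $\RPT$ has a canonical place in it.

Throughout the paper, \emph{provable} and \emph{implies} refer to intuitionistic analysis with countable choice, the $\omega$-rule and a constant for each function. We want to compare logical principles, and this convention keeps incompleteness with respect to arithmetical facts about $R$ out of the comparison. Our reductions may use non-computable parameters. Our metatheory is classical.

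Several ingredients have predecessors. The spaces of Section \ref{space} generalize those of \cite{Normann}. The failure of zero-dimensionality goes back to Erd\H os \cite{Erdos}, and was brought into the theory of continuous functionals by Schr\"oder \cite{Schroder1}. Lemma \ref{approx} adapts the Kleene--Kreisel density argument and Schr\"oder's retraction theorem \cite{Schroder2}. Lemma \ref{sum} is an analogue of a theorem of Dijkstra and Lipham \cite{DL}. The Arens space and the sequential fan are standard test spaces in general topology, also for groups \cite{Lin,NST}. The main new construction is Lemma \ref{walk}. It may be read as a converse to Erd\H os' argument: in our spaces, every failure of separation by clopen sets is witnessed by a walk driven by bounded increasing sequences.

\subsection{Main Results}
We will prove the following.
\begin{enumerate}
\item Every boundedness principle either is provable or implies $\RPT$. It is provable if and only if it is realized in the extensional model (Theorem \ref{main1}).
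\item A fragment of $\BDN$ is equivalent to $\RPT$ if and only if its space is metrizable and not zero-dimensional. Among the fragments that do not follow from $\RPT$ there is a weakest one, and it lies strictly between $\RPT$ and $\BDN$ (Theorem \ref{main2}).
\item The fragments whose spaces are groups have exactly three strengths: provable, $\RPT$ and $\BDN$ (Theorem \ref{main3}).
\end{enumerate}

\subsection{Outline}
\begin{itemize}
\item[-] Section \ref{background} contains the definitions and some basic facts.
\item[-] In Section \ref{positive} we turn continuous majorants into proofs.
\item[-] In Section \ref{walks} we derive $\RPT$ when there is no integer-valued continuous majorant, and we obtain result 1.
\item[-] In Section \ref{above} we prove results 2 and 3 and apply them to two families of classical theorems. Section \ref{conclusion} states what is left open.
\end{itemize}

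\section{Background}\label{background}
\subsection{Boundedness principles}
We let $\Seq$ be the set of finite sequences of natural numbers. We write $|\sigma|$ for length, $\sigma*j$ for extension by $j$, $\sqsubseteq$ for the initial segment relation, and $\bar x(m)$ for $\langle x(0),\ldots,x(m-1)\rangle$. Rationals are coded by a fixed bijection with $\N$.

\begin{defi}
A \emph{gauge} is a sequence $c=\{c_k\}_{k\in\N}$ of functions $\Seq\to\N$ such that $c_k(\sigma)\leq c_k(\tau)$ when $\sigma\sqsubseteq\tau$.
\begin{enumerate}[label=\alph*)]
\item A function $x$ is \emph{$c$-bounded} if the sequence $m\mapsto c_k(\bar x(m))$ is bounded for each $k$. It is \emph{$c$-pseudobounded} if each of these sequences is pseudobounded.
\item The \emph{boundedness principle} $\BD(c,d)$ states that every $c$-pseudobounded function is $d$-bounded.
\item The \emph{fragment} $\BD(c)$ is $\BD(c,c)$.
\end{enumerate}
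\end{defi}

Clearly $\BDN$ implies every fragment. Property \eqref{form} is $c$-boundedness when $c_k(\sigma)$ is the largest $n\leq|\sigma|$ such that $R(\tau,k,n)$ fails for some $\tau\sqsubseteq\sigma$. Here and below, the largest element of the empty set is $0$. The side condition that $x$ is a branch of a given tree is expressed by a further function that is $0$ on the tree and $|\sigma|$ outside it.

Replacing $c_k(\sigma)$ by $\max\{c_k(\sigma),\sigma(k)\}$ for $k<|\sigma|$ affects neither notion in a). \emph{We will always assume that this normalization has been made}, and we leave it implicit in examples. Functions $c_k$ that are not specified are $0$ before normalization.

\begin{exa}\label{examples}\hfill
\begin{enumerate}[label=\alph*)]
\item Let $c^B_0(\sigma)=\max\sigma$. Then $\BD(c^B)$ is equivalent to $\BDN$. Indeed, the running maxima of a pseudobounded sequence are pseudobounded, as we see by letting $g(n)$ point to a place where the maximum is attained.
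\item A rational sequence $a$ is \emph{partially Cauchy} if the diameter of $\{a_n,\ldots,a_{g(n)}\}$ tends to $0$ for each $g\geq\mathrm{id}$. Let $c^C_k(\sigma)$ be the largest $n$ such that $|\sigma(i)-\sigma(j)|\geq2^{-k}$ for some $n\leq i\leq j<|\sigma|$. For $n\geq1$, the inequality $c_k^C(\bar a(m))<n$ says that $\{a_i\mid n\leq i<m\}$ has diameter less than $2^{-k}$. Thus $c^C$-pseudobounded means partially Cauchy, $c^C$-bounded means Cauchy, and $\BD(c^C)$ is $\PC$.
\item If $\sigma$ has at least two non-zero entries, let $c^A_0(\sigma)$ be the position of the first one, and otherwise let $c^A_0(\sigma)=0$. We call $\BD(c^A)$ the \emph{Arens principle}, $\AR$.
\end{enumerate}
\end{exa}

\subsection{The base theory and its models}\label{base}
Our base theory is intuitionistic elementary analysis $\mathbf{EL}$ \cite{TvD} with three additions:
\begin{itemize}
\item[-] the schema $\forall n\exists m\,A(n,m)\to\exists f\forall n\,A(n,f(n))$ of countable choice;
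\item[-] a constant for each $f\in\N^\N$, with axioms giving its values;
\item[-] the $\omega$-rule, inferring $\forall n\,A(n)$ from $A(0),A(1),\ldots$.
\end{itemize}
Every true arithmetical sentence about the constants is provable. We use such sentences without comment, and we treat a map from $\Seq$ to $\N^\N$ as a constant.

Let $W\subseteq\Seq$ be a well-founded tree. Assume that $A(\tau)$ is provable for each $\tau\notin W$, and that $\forall j\,A(\tau*j)\to A(\tau)$ is provable for each $\tau\in W$. Then $A(\langle\rangle)$ is provable, by induction on $W$ in the metatheory and the $\omega$-rule. We call this \emph{induction on $W$}. In particular, $\forall h\exists l\,(\bar h(l)\notin W)$ is provable.

In the \emph{extensional model} of \cite{Normann}, a formula is interpreted by a set of realizers with a naming. The realizers of implications and universal formulas are functions tracked in $K_2$. This model realizes countable choice. It respects the $\omega$-rule, since any sequence of names can be coded into one name. So everything provable is realized. We quote the following results from \cite[Section 4]{Normann}.

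\begin{thm}[Normann]\label{normann}
Neither $\RPT$ nor $\PC$ is realized in the extensional model. The space of rational Cauchy sequences, with the quotient topology obtained by naming a sequence together with a modulus, is not zero-dimensional.
\end{thm}

We will also use the \emph{topological model} over a space $Y$ \cite{FH}. Its truth values are the open sets, and its function variables range over continuous maps from open subsets of $Y$ to $\N^\N$. It is sound for $\mathbf{EL}$ and the $\omega$-rule. If $Y$ is countable and zero-dimensional, every open covering of an open set has a disjoint open refinement, so countable choice holds as well.

\subsection{The space of a gauge}\label{space}
Fix a gauge $c$. For $z\in\N^\N$ let $c_k(z)=\sup_m c_k(\bar z(m))$, and let
$$X_c=\{z\in\N^\N\mid c_k(z)<\infty\text{ for all }k\}.$$
A subset of $\Seq\cup X_c$ is \emph{uniformly bounded} if each $c_k$ is bounded on it. For $v\in\Seq\cup X_c$ and a finite or infinite sequence $\tau$, we write $v\preceq\tau$ if $c_k(v)\leq\tau(k)$ for all $k$ in the domain of $\tau$. We will often use the following observation:
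\begin{equation}\label{diag}
\text{If $v_l\preceq\bar h(l)$ for all $l$, then $\{v_l\mid l\in\N\}$ is uniformly bounded.}
\end{equation}

For $v_i\in\Seq\cup X_c$ we write $v_i\to z$ if $\{v_i\mid i\in\N\}$ is uniformly bounded and each $\bar z(l)$ is an initial segment of almost all $v_i$. This implies that $z\in X_c$. We call a subset of $X_c$ \emph{closed} if it is closed under these limits. This is the quotient topology for the naming in which $(z,h)$ names $z$ when $z\preceq h$. A map defined on $X_c$ is continuous if and only if it preserves these limits.

Because of the normalization, K\"onig's lemma applies. Every uniformly bounded sequence in $X_c$ has a convergent subsequence, and every infinite uniformly bounded subset of $\Seq$ contains a sequence converging to a point of $X_c$.

For $\rho,\tau\in\Seq$ we let
$$E(\rho,\tau)=\{v\in\Seq\cup X_c\mid \rho\sqsubseteq v\text{ and }v\preceq\tau\}.$$
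A \emph{majorant} of a function $\phi$ on $X_c$ is a function $f\geq\phi$.

\begin{lemma}\label{top}\hfill
\begin{enumerate}[label=\alph*)]
\item If $z_i$ converges to $z$ in the topology of $X_c$, then $z_i\to z$.
\item If $O$ is open, $z\in O$ and $z\preceq h$, then $X_c\cap E(\bar z(l),\bar h(l))\subseteq O$ for some $l$. Consequently $X_c$ is Lindel\"of.
\item $X_c$ is metrizable if and only if each $c_k$ is locally bounded. In this case each $c_k$ has a continuous majorant $X_c\to\R$.
\item $X_c$ is metrizable and zero-dimensional if and only if each $c_k$ has a continuous majorant $X_c\to\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The cylinders $\{z\mid\rho\sqsubseteq z\}$ are clopen, so we have pointwise convergence. If $c_k$ is unbounded on the sequence, take a subsequence on which it tends to infinity and always exceeds $c_k(z)$. The terms of this subsequence form a closed set not containing $z$, which is impossible.

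b) Otherwise we can choose $z_l\in X_c\cap E(\bar z(l),\bar h(l))$ outside $O$ for each $l$. Then $z_l\to z$ by \eqref{diag}, a contradiction. Since there are only countably many sets $E(\rho,\tau)$, the space is Lindel\"of.

c) If $X_c$ is metrizable, a) shows that each $c_k$ is locally bounded, and a partition of unity gives a continuous majorant. Conversely, given $z$, choose $h$ such that for each $k$ we have $c_k\leq h(k)$ on a neighborhood of $z$. By b), the closed sets $X_c\cap E(\bar z(l),\bar h(l))$ form a neighborhood base at $z$. So $X_c$ is Hausdorff, regular and second countable, and hence metrizable.

d) In a zero-dimensional Lindel\"of space, a locally bounded function is bounded on each piece of some partition into clopen sets. This gives the majorants. Conversely, integer-valued continuous majorants $f_k$ give an embedding $z\mapsto(z,\lambda k.f_k(z))$ of $X_c$ into $(\N^\N)^2$.
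\end{proof}

\begin{exa}\label{cauchy}
The space $X_{c^C}$ is the one in Theorem \ref{normann}. Convergence in it means eventual equality in each coordinate together with uniform convergence. Hence $\{b\mid\sup_m|a_m-b_m|<2^{-k-2}\}$ is open. Before normalization, $c_k^C$ is bounded by $c^C_{k+1}(a)$ on this set, and normalization does not affect local boundedness. This recovers the fact, proved in \cite{Normann}, that the space is metrizable.
\end{exa}

\subsection{The Riemann Permutation Theorem}
$\RPT$ states that a series of reals is absolutely convergent if all its rearrangements converge. We need two reformulations. A \emph{schedule} is a finite or infinite sequence of rationals $0=a_0\leq a_1\leq\cdots$ bounded by $1$.

\begin{lemma}\label{equiv}
The following are provably equivalent.
\begin{enumerate}[label=\roman*)]
\item $\RPT$.
\item Every non-decreasing partially Cauchy sequence of rationals is Cauchy.
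\item $\LOC$: if an infinite schedule $a$ is partially Cauchy, then $\exists m\,(a_m>0)$ or $\forall m\,(a_m<1)$.
\end{enumerate}
\end{lemma}
The first two implications below use familiar ideas, compare \cite[Section 4.2]{Normann} and \cite{BBDS,Diener} respectively.
\begin{proof}
i) $\Rightarrow$ ii). Let $b_i=a_{i+1}-a_i$, and consider a rearrangement of $b_0,-b_0,b_1,-b_1,\ldots$. Let $t(n)$ be the least number such that its first $t(n)$ terms include both terms with index $i$, for all $i<n$. Choose $g(n)\geq n$ above all indices occurring among the first $t(n+1)$ terms. If $t(n)\leq m\leq t(n+1)$, the sum of the first $m$ terms has absolute value at most $a_{g(n)}-a_n$. So the rearrangement converges to $0$, and $\RPT$ shows that $\sum b_i$ converges.

ii) $\Rightarrow$ i). By changing the $i$-th term by at most $2^{-i}$, we may assume that the terms $q_i$ are rational. Let $a_n=\sum_{i<n}|q_i|$. It suffices to show that $a_{g(n)}-a_n\to0$ for strictly increasing $g$ with $g(n)>n$. Let $n_0=0$ and $n_{j+1}=g(n_j)$. Rearrange each block $[n_j,n_{j+1})$ so that its non-negative terms come first. Since this rearrangement converges, $a_{n_{j+1}}-a_{n_j}\to0$. If $n_j\leq n<n_{j+1}$ then $g(n)<n_{j+2}$, and we are done.

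ii) $\Rightarrow$ iii). Choose $n$ with $a_m-a_n<1$ for all $m$, and test whether $a_n>0$.

iii) $\Rightarrow$ ii). Fix a rational $\epsilon>0$. For each $n$, apply $\LOC$ to the schedule
$$m\mapsto\min\{1,\max\{0,(a_m-a_n)/\epsilon-1\}\}.$$
By countable choice we get $g\geq\mathrm{id}$ such that for each $n$, either $a_{g(n)}>a_n+\epsilon$ or $\forall m\,(a_m<a_n+2\epsilon)$. The first alternative fails for large $n$, because $a$ is partially Cauchy.
\end{proof}

\section{Continuous majorants and provability}\label{positive}
We first show that every classical bound valid on the uniformly bounded sets has a constructive counterpart for pseudobounded functions.

\begin{lemma}\label{transfer}
Let $c$ be a gauge.
\begin{enumerate}[label=\alph*)]
\item Let $u:\Seq\to\N$ be bounded on each uniformly bounded set. It is provable that $m\mapsto u(\bar x(m))$ is pseudobounded whenever $x$ is $c$-pseudobounded.
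\item Let $D\subseteq\Seq$ have finite intersection with each uniformly bounded set. It is provable that if $x$ is $c$-pseudobounded, then $\bar x(m)\notin D$ for all sufficiently large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Let $W$ be the tree of all $\tau\in\Seq$ such that $u$ is unbounded on $\{\sigma\mid\sigma\preceq\tau\}$. An infinite branch $h$ would give $\sigma_l\preceq\bar h(l)$ with $u(\sigma_l)>l$, contradicting \eqref{diag}. So $W$ is well-founded.

Under the assumption that $x$ is $c$-pseudobounded, and with $g$ as a free variable, we prove
$$A(\tau):\qquad\exists N\,\forall n\geq N\,\bigl(\bar x(g(n))\preceq\tau\to u(\bar x(g(n)))<n\bigr)$$
by induction on $W$. For $\tau\notin W$, any $N$ exceeding the values of $u$ on $\{\sigma\mid\sigma\preceq\tau\}$ will do.

Assume $\forall j\,A(\tau*j)$, and choose witnesses $N_0<N_1<\cdots$. Let $k=|\tau|$ and $g'(j)=\max\{g(n)\mid n<N_{j+1}\}$. There is a $J$ such that $c_k(\bar x(g'(j)))<j$ for $j\geq J$. Given $n\geq N_J$, take $j\geq J$ with $N_j\leq n<N_{j+1}$. By monotonicity, $c_k(\bar x(g(n)))<j$. Thus $\bar x(g(n))\preceq\tau$ implies $\bar x(g(n))\preceq\tau*j$, and hence $u(\bar x(g(n)))<n$. This proves $A(\tau)$. Finally, $A(\langle\rangle)$ is the required conclusion.

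b) Let $u(\sigma)=|\sigma|$ on $D$ and $u(\sigma)=0$ elsewhere, and use a) with $g=\mathrm{id}$.
\end{proof}

\begin{lemma}\label{approx}
If $X_c\neq\emptyset$, there is a map $p:\Seq\to X_c$ such that $\sigma_i\to z$ implies $p(\sigma_i)\to z$.
\end{lemma}
\begin{proof}
Enumerate the sets $E(\rho,\tau)$ as $E_0,E_1,\ldots$. Given $\sigma$, let $J(\sigma)\leq|\sigma|$ be maximal such that some point of $X_c$ lies in all the sets $E_j$ with $j<J(\sigma)$ and $\sigma\in E_j$. Let $p(\sigma)$ be such a point.

Let $\sigma_i\to z$, with $\sigma_i\preceq h$ for all $i$. If $z\notin E_j$, this is witnessed by an initial segment of $z$, so $\sigma_i\notin E_j$ for almost all $i$. Hence $z$ itself shows that $J(\sigma_i)$ tends to infinity. For each $l$, almost all $\sigma_i$ lie in $E(\bar z(l),\bar h(l))$, and then so do almost all $p(\sigma_i)$. This means that $p(\sigma_i)\to z$.
\end{proof}

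In the next result we regard $d_k$ as a function from $X_c$ to $\N\cup\{\infty\}$.

\begin{prop}\label{majorant}
Let $c$ and $d$ be gauges.
\begin{enumerate}[label=\alph*)]
\item If each $d_k$ has a continuous majorant $X_c\to\N$, then $\BD(c,d)$ is provable.
\item If each $d_k$ has a continuous majorant $X_c\to\R$, then $\RPT$ implies $\BD(c,d)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $X_c$ is empty, Lemma \ref{transfer} b) applies to $D=\Seq$, and provably no function is $c$-pseudobounded. So let $p$ be as in Lemma \ref{approx}. By the $\omega$-rule we may fix $k$. Let $f$ be the majorant of $d_k$, and choose rationals $F(\sigma)$ with
$$f(p(\sigma))\leq F(\sigma)\leq f(p(\sigma))+2^{-|\sigma|}.$$
In case a) we take $F=f\circ p$. In both cases, $\sigma_i\to z$ implies $F(\sigma_i)\to f(z)$.

Let $x$ be $c$-pseudobounded. For fixed $l$, consider the set of those $\sigma$ that do not share an initial segment of length $l$ with $p(\sigma)$. It contains no convergent sequence, so its uniformly bounded subsets are finite. By Lemma \ref{transfer} b) there is an $m$ with $\bar x(l)\sqsubseteq p(\bar x(m))$, and then
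$$d_k(\bar x(l))\leq d_k(p(\bar x(m)))\leq F(\bar x(m)).$$
By the $\omega$-rule for $l$, it now suffices to prove that $m\mapsto F(\bar x(m))$ is bounded above.

a) If $\sigma_i*j_i\to z$ then $\sigma_i\to z$. So Lemma \ref{transfer} b) applies to the set of all $\sigma*j$ with $F(\sigma*j)\neq F(\sigma)$. Hence $F(\bar x(m))$ is eventually constant.

b) For $t\in\N$, let $u_t(\sigma)$ be the largest length of a $\rho$ such that $|F(\rho)-F(\rho')|\geq2^{-t}$ for some $\rho'$ with $\rho\sqsubseteq\rho'\sqsubseteq\sigma$. If $u_t$ were unbounded on a uniformly bounded set, we would find such pairs $\rho_i\sqsubseteq\rho_i'$ with $\rho_i\to z$ and $\rho_i'\to z$ for some $z$. This is impossible.

So Lemma \ref{transfer} a) applies to each $u_t$, and it shows that $m\mapsto F(\bar x(m))$ is partially Cauchy. The running maxima of this sequence are then partially Cauchy too. By $\RPT$ and Lemma \ref{equiv} they are bounded.
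\end{proof}

All our reversals will use the following consequence of Lemma \ref{transfer}.

\begin{lemma}\label{reduction}
Let $b$ and $c$ be gauges, let $U\subseteq\Seq$ be a tree, and let $w:U\to X_c$ satisfy:
\begin{enumerate}[label=\textup{(W\arabic*)}]
\item $w(\sigma*j)$ and $w(\sigma)$ agree on the first $|\sigma|$ places.
\item $w$ maps sets that are uniformly bounded for $b$ to sets that are uniformly bounded for $c$.
\end{enumerate}
For a branch $x$ of $U$, let $w[x](m)=w(\bar x(m+1))(m)$. It is provable that $w[x]$ is $c$-pseudobounded whenever $x$ is $b$-pseudobounded.
\end{lemma}
\begin{proof}
By (W1), $w[x]$ and $w(\bar x(m))$ agree on the first $m$ places. So $c_k(\overline{w[x]}(m))\leq c_k(w(\bar x(m)))$. Apply Lemma \ref{transfer} a) to $c_k\circ w$, extended by $0$ outside $U$.
\end{proof}

Note that $w[x]=z$ if $w(\bar x(m))=z$ for all large $m$.

\section{Deriving the Riemann Permutation Theorem}\label{walks}
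\subsection{Walks}
Fix a gauge $c$ and let $X=X_c$. For $S\subseteq X$, let $\zcl(S)$ be the intersection of the clopen sets containing $S$. This is the closure of $S$ in the topology generated by the clopen sets. We call $S$ a \emph{C-set} if $\zcl(S)=S$. Singletons are C-sets, and so are the sets
$$F_{k,M}=\{z\in X\mid c_k(z)\leq M\},$$
since their complements are unions of cylinders.

Two disjoint C-sets can be separated by a clopen set. Indeed, by the Lindel\"of property, $X$ has a partition into clopen sets each of which misses one of the two.

\begin{lemma}\label{sum}
Fix $k$. If $S\cap F_{k,M}$ is a C-set for every $M$, then $S$ is a C-set.
\end{lemma}
\begin{proof}
Write $F_M$ for $F_{k,M}$, and let $y\notin S$. For $M=c_k(y)$, choose a clopen $C_M$ containing $y$ and missing $S\cap F_M$. Given a clopen $C_M$ that misses $S\cap F_M$, the C-sets
$$C_M\cap F_M\qquad\text{and}\qquad(F_M\setminus C_M)\cup(S\cap F_{M+1})$$
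are disjoint. Let $C_{M+1}$ be a clopen set containing the first and missing the second.

The set $C=\bigcup_M(C_M\cap F_M)$ agrees with $C_M$ on $F_M$. Every convergent sequence lies, with its limit, in some $F_M$, so $C$ is clopen. It contains $y$ and misses $S$.
\end{proof}

Given $S$ and $k$, let $S_0=S$, and for ordinals $\alpha>0$ let
$$S_\alpha=\bigcup_M\zcl(S_{<\alpha}\cap F_{k,M}),\qquad\text{where }S_{<\alpha}=\bigcup_{\beta<\alpha}S_\beta.$$
These sets increase and are contained in $\zcl(S)$. Their eventual value is a C-set by Lemma \ref{sum}, so it equals $\zcl(S)$. The \emph{$(S,k)$-rank} of a point $z\in\zcl(S)$ is the least $\alpha$ with $z\in S_\alpha$.

We now define an intermediate target $\nx(S,k,z)$. If $z\in S$, it is $\{z\}$. If $z$ has rank $\alpha>0$, it is $S_{<\alpha}\cap F_{k,M}$ for the least $M$ such that $z\in\zcl(S_{<\alpha}\cap F_{k,M})$. The set $S'=\nx(S,k,z)$ has the following properties:
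\begin{itemize}
\item[-] $z\in\zcl(S')\subseteq\zcl(S)$.
\item[-] $c_k$ is bounded on $\zcl(S')$.
\item[-] If $z\notin S$, all points of $S'$ have smaller $(S,k)$-rank than $z$.
\end{itemize}
Thus a journey from $z$ to $S$ breaks into finitely many legs, with $c_k$ bounded on each. We will subdivide each leg in the same way for $c_{k+1}$, and so on, and let a schedule decide when a leg is to be completed.

\begin{lemma}\label{walk}
Let $y\in\zcl(S)$. There is a map $z$ from the finite schedules to $X$ such that:
\begin{enumerate}[label=\roman*)]
\item $z(\sigma)=y$ if all entries of $\sigma$ are $0$, and $z(\sigma)\in S$ if the last entry is $1$.
\item $z$ satisfies \textup{(W1)}, and repeating the last entry does not change its value.
\item Let $a$ be an infinite schedule with limit $r$, and let $k\in\N$. There are $m$ and $\epsilon>0$ such that $c_k\circ z$ is bounded on the finite schedules that extend $(a_0,\ldots,a_m)$ and stay below $r+\epsilon$.
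\end{enumerate}
\end{lemma}
\begin{proof}
We define intervals $I_s$ for $s\in\Seq$. Let $I_{\langle\rangle}=[0,1)$. If $I_s=[q-\delta,q)$, let
$$I_{s*j}=[q-2^{-j}\delta,\;q-2^{-j-1}\delta).$$
We call $|s|$ the \emph{level} of $I_s$. The intervals of level $i$ partition $[0,1)$ and have length at most $2^{-i}$. For $q<q'$ in $[0,1]$, the \emph{depth} of the step from $q$ to $q'$ is the least $i$ such that no interval of level $i$ contains both. So the depth is $0$ exactly when $q'=1$.

To each finite schedule we attach a \emph{state} $(z,S^0,S^1,\ldots)$, whose first component is the value of the required map. The initial state has $z=y$, $S^0=S$ and $S^{i+1}=\nx(S^i,i,y)$. The state does not change when an entry is repeated. If $\sigma$ is extended by a step of depth $i$, we do the following.
\begin{itemize}
\item[-] We move to a point $z'\in S^i$ that agrees with $z$ on the first $|\sigma|$ places. If $z\in S^i$, we take $z'=z$.
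\item[-] We keep $S^j$ for $j<\max\{i,1\}$. For the remaining $j$, in increasing order, we redefine $S^j$ as $\nx(S^{j-1},j-1,z')$.
\end{itemize}
By induction, every state satisfies
$$z\in\zcl(S^{j+1})\subseteq\zcl(S^j),\qquad c_j\text{ is bounded on }\zcl(S^{j+1})$$
for all $j$. In particular $z'$ exists, since cylinders are clopen. Properties i) and ii) are clear. For iii) there are three cases.

\emph{Case 1: $a_m=1$ for some $m$.} Then no extension of $(a_0,\ldots,a_m)$ changes the state.

\emph{Case 2: $r<1$, and every interval $I_s$ containing $r$ contains some $a_m$.} Let $I$ be the interval of level $k+1$ containing $r$. Choose $m$ and $\epsilon$ with $[a_m,r+\epsilon)\subseteq I$. In the schedules under consideration, all later steps have depth greater than $k+1$. So $S^{k+1}$ does not change, and $z$ stays in $\zcl(S^{k+1})$, where $c_k$ is bounded.

\emph{Case 3: Otherwise.} We first show that $a_m<r$ for all $m$, and that $r$ is the right end point of some $I_s$. If $r=1$ we take $s=\langle\rangle$. If $r<1$, consider the interval of least level that contains $r$ and no $a_m$. Then $r$ is its left end point, but not that of its parent. So the interval is some $I_{t*(j+1)}$, and we take $s=t*j$.

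Let $i=|s|$. From some point on, $a_m\in I_s$, and $S^0,\ldots,S^i$ do not change. The schedule passes through infinitely many children of $I_s$, so it makes infinitely many steps of depth $i+1$. Between two consecutive such steps, $S^{i+1}$ does not change. Hence the $(S^i,i)$-ranks of the points reached at these steps decrease strictly, until we reach a point $z^*\in S^i$. Let this happen at $a_m$. Then $S^l=\{z^*\}$ for all $l>i$, and no step within $I_s$ changes the state.

If $r=1$, a step to $1$ does not move $z^*$ either, since $z^*\in S^0$. So $z$ is constant on the extensions of $(a_0,\ldots,a_m)$.

If $r<1$, choose $\epsilon$ such that $[r,r+\epsilon)$ lies in one interval of level $\max\{i,k+1\}$. Consider an extension of $(a_0,\ldots,a_m)$ that stays below $r+\epsilon$. If it leaves $I_s$, it does so by a step of depth exactly $i$. Since $z^*\in S^i$, this step does not move $z^*$. The resulting state is therefore the same for all such extensions. All later steps have depth greater than $k+1$. So $z$ stays in $\zcl(S^{k+1})$ for one fixed set $S^{k+1}$, and $c_k\circ z$ is bounded.
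\end{proof}

\subsection{The dichotomy}
\begin{prop}\label{reversal}
If some $d_k$ has no continuous majorant $X_c\to\N$, then $\BD(c,d)$ implies $\RPT$.
\end{prop}
\begin{proof}
If every point had a clopen neighborhood on which $d_k$ is bounded, the Lindel\"of property would give a continuous majorant. So there is a $y\in X_c$ with
$$y\in\zcl\{z\in X_c\mid d_k(z)>N\}\qquad\text{for all }N.$$
Let $z_N$ be the map given by Lemma \ref{walk} for $y$ and the $N$-th of these sets.

For a finite or infinite schedule $\sigma$, let $\sigma'$ be the schedule with entries $\max\{0,2\sigma(i)-1\}$. If $\sigma$ has a positive entry, let $N(\sigma)$ be the position of the first one. For finite $\sigma$ we define
$$w(\sigma)=\begin{cases}z_{N(\sigma)}(\sigma')&\text{if $\sigma$ has a positive entry,}\\ y&\text{otherwise.}\end{cases}$$
By i) and ii) of Lemma \ref{walk}, $w$ satisfies (W1).\medskip

\noindent\emph{Claim.} $w$ satisfies (W2) with $b=c^C$.\medskip

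\noindent\emph{Proof of claim.} Otherwise there are $j$ and finite schedules $\sigma_i$ such that $c_j(w(\sigma_i))$ tends to infinity and $\sigma_i\to a$ in the sense of $c^C$. Here $a$ is an infinite schedule, say with limit $r$. Since the $\sigma_i$ obey a common Cauchy modulus, their last entries tend to $r$.

If $r=0$, the last entry of $\sigma_i$ is eventually below $1/2$, and then $w(\sigma_i)=y$. If $r>0$, then $N(\sigma_i)=N(a)$ for almost all $i$, and iii) of Lemma \ref{walk}, applied to $z_{N(a)}$ and $a'$, bounds $c_j(w(\sigma_i))$. In both cases we have a contradiction, and the claim is proved.\medskip

We now argue in the base theory and derive $\LOC$ from $\BD(c,d)$. Let $a$ be a partially Cauchy schedule. By Lemma \ref{reduction}, $x=w[a]$ is $c$-pseudobounded. So there is an $M$ with $d_k(\bar x(l))\leq M$ for all $l$.

If $a_M>0$, we are done. Assume that $a_M=0$ and that $a_m=1$ for some $m$. Then $N(a)>M$. Moreover $x=w(\bar a(m+1))$, because all later entries of $a$ are $1$. So $d_k(\bar x(l))>N(a)$ for some $l$, a contradiction. Hence $a_m<1$ for all $m$. By Lemma \ref{equiv}, $\RPT$ follows.
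\end{proof}

\begin{thm}\label{main1}
For all gauges $c$ and $d$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item $\BD(c,d)$ is provable.
\item $\BD(c,d)$ is realized in the extensional model.
\item $\BD(c,d)$ does not imply $\RPT$.
\item Each $d_k$ has a continuous majorant $X_c\to\N$.
\end{enumerate}
\end{thm}
\begin{proof}
i) $\Rightarrow$ ii) is soundness, and ii) $\Rightarrow$ iii) follows from soundness and Theorem \ref{normann}. Proposition \ref{reversal} gives iii) $\Rightarrow$ iv), and Proposition \ref{majorant} a) gives iv) $\Rightarrow$ i).
\end{proof}

\begin{cor}
Any set of principles realized in the extensional model is conservative over the base theory for boundedness principles.
\end{cor}
This applies in particular to the fan theorem, bar induction and dependent choice, taken together \cite[Section 5]{Normann}.

\section{The fragments above the Riemann Permutation Theorem}\label{above}
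\subsection{Spaces that are not metrizable}
\begin{lemma}\label{arens}
If $X_c$ is not metrizable, there are a number $k$ and points $y,y_n,y_{n,i}$ of $X_c$ such that
$$y_n\to y,\qquad y_{n,i}\to y_n\ \text{ for each }n,\qquad c_k(y_{n,i})>n\ \text{ for all }n,i.$$
\end{lemma}
\begin{proof}
Let $c_k^*(z)$ be the supremum of $\limsup_i c_k(z_i)$ over all sequences $z_i\to z$ in $X_c$. Then $c_k\leq c_k^*$. If some $c_k^*$ is infinite at a point, or unbounded on a convergent sequence, we find a convergent sequence $y_n$ with $c_k^*(y_n)>n$, and the required points exist. So assume that every $c_k^*$ is finite and bounded on every convergent sequence.

We show that $\{z\mid c_k^*(z)>M\}$ is closed. Let $z_n\to z$ with $c_k^*(z_n)>M$, and let $h(j)=\sup_n c_j^*(z_n)$. For each $n$, take a sequence converging to $z_n$ on which $c_k>M$. A sufficiently late term $v_n$ agrees with $z_n$ on the first $n$ places and satisfies $v_n\preceq\bar h(n)$. By \eqref{diag}, $v_n\to z$, so $c_k^*(z)>M$.

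It follows that each $c_k$ is locally bounded, contradicting Lemma \ref{top} c).
\end{proof}

\begin{prop}\label{impliesAR}
If $X_c$ is not metrizable, then $\BD(c)$ implies $\AR$.
\end{prop}
\begin{proof}
Take the points of Lemma \ref{arens}. By passing to subsequences, we may assume that $y_n$ agrees with $y$ on the first $n$ places, and that $y_{n,i}$ agrees with $y_n$ on the first $i$ places. Let $w(\sigma)$ be
\begin{itemize}
\item[-] $y$, if $\sigma$ has no non-zero entry;
\item[-] $y_n$, if its only non-zero entry is at position $n$;
\item[-] $y_{n,i}$, if its first two non-zero entries are at positions $n<i$.
\end{itemize}
Then (W1) holds. On the set where $c_0^A\leq M$, the values of $w$ are among $y$, the $y_n$, and the $y_{n,i}$ with $n\leq M$. So (W2) holds with $b=c^A$.

Let $x$ be $c^A$-pseudobounded. By Lemma \ref{reduction} and $\BD(c)$, there is a bound $M$ for $c_k$ along $w[x]$. If $x$ has its first two non-zero entries at $n<i$, then $w[x]=y_{n,i}$, so $n<M$. Thus $x$ is $c^A$-bounded.
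\end{proof}

\subsection{Two topological models}
\begin{lemma}\label{sheaf}
Let $Y$ be a countable, zero-dimensional, sequential space. Then $\BD(c)$ holds in the topological model over $Y$ if and only if $c_k\circ f$ is locally bounded for all $k$, all open $U\subseteq Y$ and all continuous $f:U\to X_c$.
\end{lemma}
\begin{proof}
Let $f:U\to\N^\N$ be continuous. It is $c$-bounded on $U$, in the sense of the model, exactly when each $c_k\circ f$ is locally bounded. So it suffices to show that $f$ is $c$-pseudobounded on $U$ exactly when it is a continuous map into $X_c$.

Given $k$, an open $V\subseteq U$ and a continuous $g:V\to\N^\N$, let $N(v)\leq\infty$ be least such that
$$c_k\bigl(\overline{f(v)}(g(v)(n))\bigr)<n\qquad\text{for all }n\geq N(v).$$
Pseudoboundedness on $U$ means that all these functions $N$ are locally bounded.

Assume that $f$ is continuous into $X_c$, and let $v_i$ converge to $v$ in $V$. By Lemma \ref{top} a), $c_k\circ f$ has a bound $M$ on this sequence and its limit. Then only the numbers $n\leq M$ matter for $N$, so $N(v_i)=N(v)$ for large $i$. Open subsets of sequential spaces are sequential, so $N$ is locally constant.

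Conversely, assume that $f$ is not a continuous map into $X_c$. Then some $c_k\circ f$ is infinite or unbounded on a set $K\subseteq U$ consisting of a convergent sequence and its limit. Choose $v_n\in K$ and $m_n$ with $c_k(\overline{f(v_n)}(m_n))\geq n$, and let $g(v)(n)=m_n$ for all $v$. Then $N(v_n)>n$. Since $K$ is compact, $N$ is not locally bounded.
\end{proof}

\begin{prop}\label{separate}
$\RPT$ does not imply $\AR$, and $\AR$ does not imply $\BDN$.
\end{prop}
\begin{proof}
The \emph{Arens space} has points $\infty$, $n$ and $(n,i)$ for $n,i\in\N$. It carries the finest topology in which $n\to\infty$ and, for each $n$, $(n,i)\to n$. The \emph{sequential fan} has points $\infty$ and $(n,i)$. It carries the finest topology in which $(n,i)\to\infty$ for each $n$. Lemma \ref{sheaf} applies to both spaces.

Over the Arens space, $\PC$ holds by Example \ref{cauchy}, and so does $\RPT$ by Lemma \ref{equiv}. Map $\infty$, $n$ and $(n,i)$ to the characteristic functions of $\emptyset$, $\{n\}$ and $\{n,n+i+1\}$. This map $f$ is continuous into $X_{c^A}$, and $c_0^A\circ f$ is unbounded on every neighborhood of $\infty$. So $\AR$ does not hold.

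Over the sequential fan, map $\infty$ to the zero function, and $(n,i)$ to the function with value $n$ at $i$ and $0$ elsewhere. This map $f$ is continuous into $X_{c^B}$, and $c_0^B\circ f$ is unbounded near $\infty$. So $\BDN$ does not hold.

To see that $\AR$ holds there, let $f:U\to X_{c^A}$ be continuous. We only have to bound $c_0^A\circ f$ near $\infty$, and we may ignore the normalization. If $f(\infty)$ has a non-zero entry, the position of the first one is constant near $\infty$. If $f(\infty)$ is the zero function, fix $n$. As $i$ grows, $c_0^A(f(n,i))$ stays bounded while $f(n,i)$ begins with more and more zeros. So $c_0^A(f(n,i))=0$ for large $i$. Hence $c_0^A\circ f$ vanishes on a neighborhood of $\infty$.
\end{proof}

\begin{thm}\label{main2}
Let $c$ be a gauge.
\begin{enumerate}[label=\alph*)]
\item If $X_c$ is metrizable and zero-dimensional, $\BD(c)$ is provable.
\item If $X_c$ is metrizable and not zero-dimensional, $\BD(c)$ is equivalent to $\RPT$.
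\item If $X_c$ is not metrizable, $\BD(c)$ implies $\AR$.
\end{enumerate}
Moreover $\BDN\Rightarrow\AR\Rightarrow\RPT$, neither implication can be reversed, and $\RPT$ is not provable. Hence the converses of \textup{a)}, \textup{b)} and \textup{c)} hold as well.
\end{thm}
\begin{proof}
Parts a) and b) follow from Lemma \ref{top} and Propositions \ref{majorant} and \ref{reversal}. Part c) is Proposition \ref{impliesAR}. The negative statements are Proposition \ref{separate} and Theorem \ref{normann}. Since $\AR$ is an unprovable fragment, it implies $\RPT$ by Theorem \ref{main1}.
\end{proof}

\subsection{Groups}
In examples from analysis, $X_c$ is often closed under addition. We call $c$ a \emph{group gauge} if $X_c$ has a group structure for which $(z,z')\mapsto z^{-1}z'$ is sequentially continuous. Products and inverses of uniformly bounded sets are then uniformly bounded, as we see by passing to convergent subsequences.

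\begin{thm}\label{main3}
Let $c$ be a group gauge. Then $\BD(c)$ is
\begin{itemize}
\item[-] provable, if $X_c$ is metrizable and zero-dimensional;
\item[-] equivalent to $\RPT$, if $X_c$ is metrizable and not zero-dimensional;
\item[-] equivalent to $\BDN$, if $X_c$ is not metrizable.
\end{itemize}
\end{thm}
\begin{proof}
It remains to derive $\BDN$ in the third case. With the points of Lemma \ref{arens}, let $v_{n,i}=y_n^{-1}y_{n,i}$. For each $n$, these points converge to the identity $1$, so $V_n=\{1\}\cup\{v_{n,i}\mid i\in\N\}$ is uniformly bounded. Since $y_{n,i}=y_nv_{n,i}$ and the $y_n$ are uniformly bounded, we have:
\begin{equation}\label{spines}
\text{A uniformly bounded set contains points $v_{n,i}$ for only finitely many $n$.}
\end{equation}

Call $\sigma*j$ a \emph{record} if $j>\max\sigma$. We define $w(\sigma)\in X_c$ and a protected length $L(\sigma)$ by recursion, starting with $w(\langle\rangle)=1$ and $L(\langle\rangle)=0$. Neither changes except at records. At a record $\sigma*j$, choose $L(\sigma*j)\geq\max\{L(\sigma),|\sigma|\}$ so large that the values $c_k(w(\sigma))$ for $k<j$ are attained on the first $L(\sigma*j)$ places of $w(\sigma)$. Then let
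$$w(\sigma*j)=w(\sigma)\,v_{j,i},$$
where $i$ is so large that these places do not change. They will never change later. Condition (W1) is clear. If $\max\sigma\leq M$ then $w(\sigma)\in V_0V_1\cdots V_M$, so (W2) holds with $b=c^B$.

Say that $\tau\in\Seq$ \emph{admits} $j$ if there is a record $\sigma*j$ with $w(\sigma)\preceq\tau$ and $w(\sigma*j)\preceq\tau$. Let $W$ be the tree of those $\tau$ that admit infinitely many $j$. By \eqref{diag}, an infinite branch would give records $\sigma_l*j_l$, with $j_l$ tending to infinity, such that the points $w(\sigma_l)$ and $w(\sigma_l*j_l)$ are uniformly bounded. The points $w(\sigma_l)^{-1}w(\sigma_l*j_l)$ would then contradict \eqref{spines}. So $W$ is well-founded.

We now argue in the base theory. Let $x$ be pseudobounded. By Lemma \ref{reduction}, $\BD(c)$ and countable choice, there is an $h$ such that $c_k\leq h(k)$ along $w[x]$, for all $k$.\medskip

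\noindent\emph{Claim.} If $\sigma*j\sqsubseteq x$ is a record and $l\leq j$, then $\bar h(l)$ admits $j$.\medskip

\noindent\emph{Proof of claim.} The function $w[x]$ agrees with $w(\sigma)$ on the first $L(\sigma*j)$ places, so $w(\sigma)\preceq\bar h(j)$. Let $L'$ be least such that the values $c_k(w(\sigma*j))$ for $k<j$ are attained on the first $L'$ places. In any extension $\rho$ of $\sigma*j$, the next record, if there is one, has a value above $j$ and so protects at least $L'$ places. Hence every such $w(\rho)$ agrees with $w(\sigma*j)$ on the first $L'$ places, and so does $w[x]$. This gives $w(\sigma*j)\preceq\bar h(j)$, and the claim is proved.\medskip

Since $W$ is well-founded, there is an $l$ with $\bar h(l)\notin W$. Choose $J\geq l$ such that $\bar h(l)$ admits no $j>J$. The first term of $x$ above $J$ would give a record contradicting the claim. So $x$ is bounded by $J$.
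\end{proof}

\subsection{Two applications}
Let $(M,\mu)$ be a metric space with underlying set $\N$, up to a fixed enumeration. A function $x:M\to\Q$ is \emph{uniformly sequentially continuous} if $\mu(p_i,q_i)\to0$ implies $|x(p_i)-x(q_i)|\to0$. Taken over all separable metric spaces, the passage from this property to uniform continuity is equivalent to $\BDN$ \cite{BISV}. We can now treat one space at a time.

\begin{cor}
For every such $M$, the statement that all uniformly sequentially continuous functions $M\to\Q$ are uniformly continuous is provable, equivalent to $\RPT$, or equivalent to $\BDN$. The three cases occur for $\N$, $\Q\cap(0,1]$ and $\Q$ respectively, with their usual metrics.
\end{cor}
\begin{proof}
Let $c_k(\sigma)$ be the largest $n$ such that $\mu(p,q)\leq2^{-n}$ and $|\sigma(p)-\sigma(q)|\geq2^{-k}$ for some $p,q<|\sigma|$. Then $c$-bounded means uniformly continuous.

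Assume that $x$ is uniformly sequentially continuous, and let $g$ and $k$ be given. For $n\geq1$, let $p_n,q_n$ witness that $c_k(\bar x(g(n)))\geq n$ if this is the case, and let $p_n=q_n$ otherwise. Then $\mu(p_n,q_n)\to0$, so eventually there are no witnesses. Conversely, assume that $x$ is $c$-pseudobounded and that $\mu(p_i,q_i)\leq2^{-n}$ for $i\geq i_n$, where $i_0<i_1<\cdots$. Taking $g(n)$ above all $p_i,q_i$ with $i<i_{n+1}$, we see that $|x(p_i)-x(q_i)|\to0$.

So the statement is $\BD(c)$. Pointwise addition makes $c$ a group gauge, and Theorem \ref{main3} applies. The case $M=\N$ is trivial.

For $M=\Q\cap(0,1]$, total boundedness shows that convergence in $X_c$ means eventual equality at each point together with uniform convergence. So $X_c$ is metrizable, as in Example \ref{cauchy}. Linear interpolation of the values $x(1/(n+1))=a_n$ embeds $X_{c^C}$ into $X_c$, so $X_c$ is not zero-dimensional.

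For $M=\Q$ and fixed $n$, the functions $q\mapsto\max\{0,1-2^n|q-i|\}$ converge to $0$ in $X_c$ as $i$ grows, and $c_0\geq n$ on them. So $X_c$ is not metrizable.
\end{proof}

Recall that a basis $\{e_n\}_{n\in\N}$ of a Banach space is \emph{boundedly complete} if every series $\sum q_ne_n$ with bounded partial sums converges. The standard basis of $\ell^p$, for $1\leq p<\infty$, has this property, and so has every basis of a reflexive space.

\begin{cor}
Let $\{e_n\}_{n\in\N}$ be a normalized, boundedly complete basis. Then $\RPT$ is equivalent to the statement that a series $\sum q_ne_n$ with rational coefficients converges whenever its partial sums are partially Cauchy.
\end{cor}
\begin{proof}
The statement is $\BD(c)$, where $c$ is defined from the partial sums in the same way as $c^C$, with the norm in place of the absolute value. As in Example \ref{cauchy}, $X_c$ is metrizable and the norm of the sum is continuous on it.

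We use Erd\H os' argument to show that no clopen set $C$ containing $0$ lies inside the open unit ball. Assume that $C$ does, and let $z_0=0$. Given $z_{j-1}\in C$ with finite support, add the vectors $e_n/j$ for consecutive $n$, starting beyond $j$ and beyond that support. By bounded completeness we eventually leave $C$. Let $z_j'$ be the first point outside $C$, and let $z_j$ be its predecessor.

All partial sums of the coordinatewise limit $z$ of the $z_j$ lie in $C$, so $z\in X_c$. Both $z_j$ and $z_j'$ converge to $z$, contradicting that $C$ is clopen. Thus $X_c$ is not zero-dimensional, and Theorem \ref{main2} b) applies.
\end{proof}

\section{Conclusion}\label{conclusion}
For boundedness principles, the extensional model over $K_2$ gives complete information about provability. Every failure in that model comes from the failure of the Riemann Permutation Theorem. For fragments of $\BDN$, the next question, whether $\RPT$ suffices, is decided by metrizability, and for groups these two tests determine the strength.

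We have not classified the fragments between $\AR$ and $\BDN$ when there is no group structure. It would be interesting to know whether they have only finitely many strengths. We have also made no attempt to bound the complexity of the parameters and well-founded trees that our proofs need for a computable gauge.

\end{document}
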